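\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cp}{\mathbb{C}_+}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{On the arithmetic of monotone convolution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{Arithmetic of probability measures}
A notion of independence gives a convolution, and hence a semigroup of probability measures on $\R$. The arithmetic of this semigroup is the study of the ways in which a measure splits into factors. For the classical convolution it begins with Khintchine's factorization theorem \cite{Khi}: every probability measure is the convolution of at most countably many indecomposable measures and one member of the class $I_0$ of measures without indecomposable factors. The members of $I_0$ are infinitely divisible, and their description is the subject of Linnik's problem \cite{LO}. Parthasarathy, Rao and Varadhan \cite{PRV} showed that the indecomposable measures form a dense $G_\delta$ set.

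The same questions can be asked for each of Muraki's five independences \cite{Mur2}. The boolean case is trivial, because every measure is infinitely divisible \cite{SW}. In the free case, Chistyakov and G\"otze \cite{CG} proved Khintchine's theorem and showed that $I_0$ contains only delta measures; see also \cite{BW,Wil}. Monotone convolution and its mirror image remain. They are not commutative, so factors that are found one after another cannot be collected on one side.

Much is known about splitting a measure into small monotone factors. Muraki \cite{Mur1} and Belinschi \cite{Bel} described the infinitely divisible measures. Hasebe \cite{Has} related divisibility to the injectivity of the reciprocal Cauchy transform, and proved that the numbers of atoms of finitely supported measures multiply under convolution. Franz, Hasebe and Schlei{\ss}inger \cite{FHS} showed that injectivity characterizes the marginal laws of monotone increment processes, and generators for these processes were found in \cite{HHM}. Recently Soong and Hasebe \cite{SH} settled the monotone versions of Khintchine's \emph{limit} theorem. We know of no earlier work on the factorization theorem.

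The problem also belongs to function theory, since monotone convolution is composition of holomorphic maps. Ritt's theory of prime polynomials \cite{Ritt} has a counterpart for finite Blaschke products. Prime inner functions were introduced by Stephenson and studied further in \cite{CGP}. Kraus and Roth \cite[Remark 5.4]{KR} raised the possibility of a prime factorization for a class of infinite Blaschke products.

\subsection{Monotone convolution and the results of this paper}
For a probability measure $\mu$ on $\R$ and $z$ in the upper half-plane $\Cp$, put
\[
G_\mu(z)=\int_\R\frac{\mu(dx)}{z-x},\qquad H_\mu(z)=\frac1{G_\mu(z)}.
\]
Monotone convolution is determined by $H_{\mu\rhd\nu}=H_\mu\circ H_\nu$. Its invertible elements are the delta measures.

\begin{defi}\label{def}
(1) We call $\pi$ a \emph{factor} of $\mu$ if $\mu=\nu\rhd\pi\rhd\lambda$ for some $\nu,\lambda$, and a \emph{left factor} if $\mu=\pi\rhd\lambda$. A measure $\pi$ is \emph{indecomposable} if it is not a delta measure and $\pi=\nu\rhd\lambda$ forces $\nu$ or $\lambda$ to be a delta measure.

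(2) Let $J$ be a countable linearly ordered set, possibly finite. A measure $\mu$ is the \emph{convolution of} $(\pi_j)_{j\in J}$ if the following holds. For every interval $I\subset J$, the measures $\pi_{j_1}\rhd\cdots\rhd\pi_{j_n}$ converge weakly along the net of finite sets $\{j_1<\dots<j_n\}\subset I$, and for $I=J$ the limit is $\mu$.
\end{defi}

We first solve the monotone version of Linnik's problem.

\begin{thm}\label{A}
Every probability measure other than a delta measure has an indecomposable factor. Thus $I_0$ consists of the delta measures. The indecomposable measures form a dense $G_\delta$ set in the weak topology.
\end{thm}

Khintchine's theorem would therefore say that every measure is a convolution of indecomposable ones, up to a delta measure. This is true for two large classes of opposite character.

\begin{thm}\label{B}
$(1)$ If $\mu$ is singular with respect to Lebesgue measure, then for some $a\in\R$ the measure $\delta_a\rhd\mu$ is the convolution of a countable ordered family of indecomposable measures.

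$(2)$ If $H_\mu$ is injective and $\mu$ is not a delta measure, then $\mu=\beta_1\rhd\beta_2\rhd\cdots$, where each $\beta_n$ is supported on two points.
\end{thm}

Part (2) covers all non-degenerate $\rhd$-infinitely divisible laws, as well as the normal, uniform and semicircle laws \cite[Section 2]{Has}.

Our main theorem concerns measures whose factorization is rigid. The centered left factors of a centered measure of finite variance are partially ordered by the relation of being a left factor.

\begin{thm}\label{C}
Let $K\subset[0,1]$ be a compact set containing $0$ and $1$. The following are equivalent.
\begin{itemize}
\item[$(1)$] There is a centered probability measure of variance $1$ whose centered left factors are totally ordered and have $K$ as their set of variances.
\item[$(2)$] $K$ is nowhere dense.
\end{itemize}
\end{thm}

Taking a Cantor set of positive measure, we find that Khintchine's factorization theorem is false for monotone convolution. It stays false if arbitrary infinitely divisible factors are allowed in any position.

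\begin{thm}\label{D}
For each $\theta\in(0,1)$ there is a probability measure $\mu$ of variance $1$ with the following properties.
\begin{itemize}
\item[$(1)$] Every factor of $\mu$ with injective reciprocal Cauchy transform is a delta measure.
\item[$(2)$] If $\mu=\nu_0\rhd\pi_1\rhd\nu_1\rhd\cdots\rhd\pi_n\rhd\nu_n$ with $\pi_1,\dots,\pi_n$ indecomposable, then $\sigma^2(\pi_1)+\dots+\sigma^2(\pi_n)\le\theta$.
\end{itemize}
Consequently $\mu$ is not the convolution of a countable ordered family of measures each of which is indecomposable, $\rhd$-infinitely divisible or in $I_0$.
\end{thm}

Thus nearly all the variance of $\mu$ lies in a continuous part which cannot be separated from the indecomposable factors. These measures are obtained by a category argument and are not explicit.

The paper is arranged as follows. Section \ref{s2} contains basic facts about factors. In Section \ref{s3} we attach to every measure a maximal chain of factors and prove Theorem \ref{A}. There we also show that Khintchine's theorem survives for all measures in an approximate form, in which indecomposable factors are interlaced with infinitely divisible laws. Theorem \ref{B} is proved in Section \ref{s4}. Section \ref{s5} contains the perturbation lemma on which Theorems \ref{C} and \ref{D} rest, and these theorems are proved in Section \ref{s6}. Section \ref{s7} gives examples.

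\section{Factors of a probability measure}\label{s2}
Let $\cP$ be the set of all $H_\mu$. We apply the words of Definition \ref{def} to elements of $\cP$, and we write $gh$ for $g\circ h$. Delta measures correspond to real translations.

We recall some standard facts \cite{Maa,BV}. For a holomorphic self-map $f$ of $\Cp$, the quotient $f(z)/z$ has a nontangential limit $f'(\infty)$ at $\infty$, which equals $\inf_z \im f(z)/\im z$. We have $f\in\cP$ if and only if $f'(\infty)=1$. In that case $\im f(z)\ge\im z$, with equality at some point only for translations, and $f$ is injective on a truncated cone $\{|\re z|<\im z,\ \im z>M\}$. By this and the identity theorem, $\cP$ has cancellation on both sides. Weak convergence of probability measures is equivalent to pointwise, and to locally uniform, convergence in $\cP$. In particular convolution is jointly continuous.

Let $d$ be the hyperbolic distance on $\Cp$, given by $|dz|/\im z$. If $k\in\cP$ and $k(x_0+is)=x_0+it$, the Schwarz--Pick lemma applied to $k-\id$ gives
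\begin{equation}\label{harnack}
|k(z)-z|\le e^r(t-s)\qquad\text{whenever } d(z,x_0+is)\le r.
\end{equation}

\begin{lem}\label{compact}
Let $f_n\to f$ in $\cP$ and $f_n=g_nh_n$ with $g_n,h_n\in\cP$. If $\re h_n(z_0)$ is bounded for some $z_0$, then a subsequence of $(g_n,h_n)$ converges to a pair $(g,h)\in\cP^2$ with $f=gh$.
\end{lem}
\begin{proof}
We have $\im z_0\le\im h_n(z_0)\le\im f_n(z_0)$. So the points $h_n(z_0)$ and $g_n(h_n(z_0))$ stay in a compact subset of $\Cp$. By Montel's theorem a subsequence converges to self-maps $g,h$ of $\Cp$, with $f=gh$ and $g'(\infty),h'(\infty)\ge1$. Since $1=f'(\infty)\ge g'(\infty)h'(\infty)$, both maps are in $\cP$.
\end{proof}

For $w=\alpha+2i\beta\in\Cp$ put
\[
B_w(z)=z-\frac{\beta^2}{z-\alpha}.
\]
This is the transform of a centered two-point measure. It is a proper self-map of $\Cp$ of degree $2$, and $w$ is its only critical value in $\Cp$.

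\begin{lem}\label{twopoint}
If $f\in\cP$ omits the value $w\in\Cp$, then $f=B_wh$ for some $h\in\cP$.
\end{lem}
\begin{proof}
The map $B_w$ is an unbranched double covering over $\Cp\setminus\{w\}$. Hence $f$ has two lifts $h\colon\Cp\to\Cp$, namely the roots of $(h-\alpha)^2-(f-\alpha)\cdot(h-\alpha)-\beta^2=0$. Since $f(iy)\sim iy$ as $y\to\infty$, one of them satisfies $h(iy)\sim iy$.
\end{proof}

\begin{prop}\label{dense}
A measure supported on a prime number of points is indecomposable. The indecomposable measures form a dense $G_\delta$ set.
\end{prop}
\begin{proof}
A measure is supported on exactly $n$ points if and only if its transform is a proper self-map of $\Cp$ of degree $n$. If $gh$ is proper, then $h$ is proper and hence onto, and so $g$ is proper. Degrees multiply; this is the count of atoms in \cite[Section 3]{Has}. The first assertion follows, and so does density.

Consider the set of $f\in\cP$ having a factorization $f=gh$ with $\re h(i)=0$ and $1+1/n\le\im h(i)\le\im f(i)-1/n$. It is closed by Lemma \ref{compact}. The union of these sets over $n$, together with the closed set of translations, is the complement of the set of indecomposable elements.
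\end{proof}

\section{Chains of factors and the class $I_0$}\label{s3}
Fix $f=H_\mu$ and a base point $z_0=x_0+iy_0\in\Cp$. Replacing $\mu$ by $\delta_a\rhd\mu$, we assume that $f(z_0)=x_0+iy_1$ for some $y_1\ge y_0$.

\begin{defi}
A \emph{chain} for $f$ is a family $(h_t)_{t\in K}$ in $\cP$, where $K\subset[y_0,y_1]$ is a compact set containing $y_0$ and $y_1$, such that
\[
h_{y_0}=\id,\qquad h_{y_1}=f,\qquad h_t(z_0)=x_0+it,\qquad h_t=h_{t,s}h_s\quad(s\le t)
\]
for some $h_{t,s}\in\cP$. A \emph{gap} of $K$ is a bounded component $(a,b)$ of $\R\setminus K$, and $h_{b,a}$ is the corresponding \emph{jump}. Jumps are ordered as they occur in the composition, so higher gaps come first. The chain is \emph{complete} if all its jumps are indecomposable.
\end{defi}

By \eqref{harnack}, $h_{t,s}\to\id$ locally uniformly as $t-s\to0$, and
\begin{equation}\label{lip}
|h_t(z)-h_s(z)|\le e^{d(z,z_0)}(t-s).
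\end{equation}

\begin{prop}\label{exist}
Every $f$ as above has a complete chain.
\end{prop}
\begin{proof}
Let $R$ be the set of $h\in\cP$ with $\re h(z_0)=x_0$ and $f\in\cP h$. Write $h\preceq h'$ if $h'\in\cP h$. The function $h\mapsto\im h(z_0)$ is continuous and strictly increasing on $R$, and $\id$ and $f$ are the least and greatest elements. By Lemma \ref{compact}, $R$ is compact and $\preceq$ is a closed relation. A maximal totally ordered subset of $R$ is therefore compact. Indexed by $t=\im h(z_0)$, it is a chain.

Suppose that a jump $h_{b,a}$ equals $gk$, where neither factor is a translation. Moving a translation from $g$ to $k$, we may assume $\re k(x_0+ia)=x_0$. Then $kh_a\in R$ lies strictly between $h_a$ and $h_b$, which contradicts maximality.
\end{proof}

The next lemma extends the familiar fact that continuous evolution families consist of injective maps (see \cite{FHS}).

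\begin{lem}\label{merge}
Let $(h_t)_{t\in K}$ be a chain for $f$. If $z\ne z'$ and $f(z)=f(z')$, then there is a gap $(a,b)$ with $h_a(z)\ne h_a(z')$ and $h_b(z)=h_b(z')$.
\end{lem}
\begin{proof}
By \eqref{lip} there is a least $b\in K$ with $h_b(z)=h_b(z')$, and $b>y_0$. Suppose that $b$ is a limit of points $s<b$ of $K$. Since $h_{b,s}\to\id$, for $s$ near $b$ the map $h_{b,s}$ is injective on a fixed disc about $h_b(z)$. For $s$ near $b$ this disc contains $h_s(z)$ and $h_s(z')$. Hence these points coincide, contrary to the choice of $b$. So $b$ is the upper end of a gap.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
If $f$ is not injective, then a complete chain for $f$ has a jump by Lemma \ref{merge}. This jump is an indecomposable factor. If $f$ is injective and not a translation, then $f$ is not onto, because the only automorphisms in $\cP$ are the translations. By Lemma \ref{twopoint} it has a factor $B_w$, which is indecomposable. The last assertion is Proposition \ref{dense}.
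\end{proof}

We now recover $f$ from a chain. For $k\in\cP$, the function $A=k-\id$ has the form required in the monotone L\'evy--Khintchine formula \cite{Mur1,Bel}. So the time-one map $k^\sharp$ of the flow $\dot z=A(z)$ is the transform of a $\rhd$-infinitely divisible law. We write $|K|$ for the Lebesgue measure of $K$.

\begin{prop}\label{product}
Let $(h_t)_{t\in K}$ be a chain for $f$.

$(1)$ If $|K|=0$, then $f$ is the convolution of its jumps.

$(2)$ For $T=\{y_0=t_0<\dots<t_n=y_1\}\subset K$, let $k_j=h_{t_j,t_{j-1}}$ if $(t_{j-1},t_j)$ is a gap, and let $k_j=h_{t_j,t_{j-1}}^\sharp$ otherwise. Then $k_n\cdots k_1\to f$ along the net of all such $T$.
\end{prop}
\begin{proof}
Let $T$ be as in (2), and let $k_1,\dots,k_n\in\cP$ be arbitrary for the moment. Compare $k_n\cdots k_jh_{t_{j-1}}$ with $k_n\cdots k_{j+1}h_{t_j}$ for each $j$. Elements of $\cP$ do not increase $d$ and do not decrease imaginary parts, so
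\begin{equation}\label{tele}
d\bigl(f(z),k_n\cdots k_1(z)\bigr)\le\frac1{\im z}\sum_{j=1}^n\bigl|k_j(h_{t_{j-1}}(z))-h_{t_j}(z)\bigr|.
\end{equation}

(1) Given a finite set $S$ of gaps, let $T$ consist of their ends and of $y_0,y_1$. Let $k_j$ be the jump if $(t_{j-1},t_j)\in S$, and let $k_j=\id$ otherwise. By \eqref{lip}, the sum in \eqref{tele} is at most
\[
e^{d(z,z_0)}\Bigl(y_1-y_0-\sum_{(a,b)\in S}(b-a)\Bigr).
\]
This tends to $e^{d(z,z_0)}|K|=0$ as $S$ increases. A non-empty interval of the ordered set of gaps consists of all the gaps in some $[s,t]$ with $s,t\in K$. The same argument applies to it, using the chain $(h_{r,s})_{r\in K\cap[s,t]}$ based at $x_0+is$.

(2) Fix $z$. The points $h_t(z)$ lie in a compact set. On a compact neighborhood of that set, $A=h_{t,s}-\id$ and $A'$ are $O(t-s)$ by \eqref{harnack}. Hence $|h_{t,s}^\sharp(h_s(z))-h_t(z)|\le C(t-s)^2$ when $t-s$ is small. For each $\delta>0$, once $T$ is large enough, every interval $(t_{j-1},t_j)$ is a gap or has length at most $\delta$. The sum in \eqref{tele} is then at most $C\delta(y_1-y_0)$.
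\end{proof}

For a complete chain, part (2) is the approximate form of Khintchine's theorem mentioned in the introduction. Theorem \ref{D} shows that the infinitely divisible laws in it cannot in general be replaced by factors of $\mu$.

\section{Singular measures and injective transforms}\label{s4}
For $f\in\cP$ and $w\in\Cp$ put
\[
n_f(w)=\sum_{f(\zeta)=w}\im\zeta,
\]
where preimages are counted with multiplicity. The following lemma is Littlewood's inequality and Frostman's theorem, seen from the point $\infty$.

\begin{lem}\label{count}
We have $n_f(w)\le\im w$. If $f=H_\mu$ with $\mu$ singular, then equality holds for almost every $w\in\Cp$.
\end{lem}
\begin{proof}
Let $\mathfrak g(z,\zeta)=\frac12\log\bigl(1+4\im z\im\zeta/|z-\zeta|^2\bigr)$ be the Green function of $\Cp$. The Blaschke factorization of the quotient $(f-w)/(f-\bar w)$ gives
\begin{equation}\label{green}
\sum_{f(\zeta)=w}\mathfrak g(iy,\zeta)\le\mathfrak g(f(iy),w).
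\end{equation}
Multiply by $y/2$ and let $y\to\infty$. Each term on the left tends to $\im\zeta$, and the right side tends to $\im w$. Fatou's lemma gives the inequality.

If $\mu$ is singular, then $f$ has real boundary values almost everywhere, so $f$ is inner. By Frostman's theorem \cite[Theorem II.6.4]{Gar}, $(f-w)/(f-\bar w)$ is a Blaschke product for all $w$ outside a set of capacity zero. For such $w$, \eqref{green} is an equality. Every preimage has $\im\zeta\le\im w$, so $\frac y2\mathfrak g(iy,\zeta)\le4\im\zeta$ for $y\ge2\im w$. Dominated convergence gives $n_f(w)=\im w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B} (1)]
Since $f=H_\mu$ is an open map, we can choose $z_0$ so that $w=f(z_0)$ is not a critical value and $n_f(w)=\im w$. These properties survive the normalization of Section \ref{s3}. Take a complete chain based at $z_0$. We have
\[
y_1-y_0=\sum_{\zeta\ne z_0,\ f(\zeta)=w}\im\zeta .
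\]
By Lemma \ref{merge}, for each $\zeta$ in this sum there is a gap $(a,b)$ such that $\xi=h_a(\zeta)$ satisfies $\xi\ne x_0+ia$ and $h_{b,a}(\xi)=x_0+ib$. Fix the gap and sum over all such $\xi$. By Lemma \ref{count}, the contribution of this gap is at most
\begin{equation}\label{gapbound}
\sum_\xi n_{h_a}(\xi)\le\sum_\xi\im\xi\le n_{h_{b,a}}(x_0+ib)-a\le b-a.
\end{equation}
So the gaps have total length at least $y_1-y_0$. Hence $|K|=0$, and Proposition \ref{product} (1) applies.
\end{proof}

\begin{rem}
The same proof shows that every non-constant inner function $f$ on the unit disc is, up to automorphisms, a countable composition of prime inner functions. By Frostman's theorem we may assume that $f$ is a Blaschke product with simple zeros and $f(0)=0<f'(0)$. Use the right factors with $h(0)=0<h'(0)$, indexed by $t=-\log h'(0)$. Since $1-h_{t,s}(z)/z$ has non-negative real part, \eqref{harnack} is replaced by
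\[
|h_{t,s}(z)-z|\le\frac{1+|z|}{1-|z|}\,(t-s).
\]
In the counting argument, replace $\im\zeta$ by $\log(1/|\zeta|)$. The sum over the non-zero zeros equals $-\log f'(0)$ for $f$, and it is at most $b-a$ for a jump $h_{b,a}$. Littlewood's inequality for $h_a$ then gives the bound in \eqref{gapbound}. Finally, factors of an inner function are inner.
\end{rem}

The proof of the second part adapts the square root construction which Carath\'eodory and Koebe used for the Riemann mapping theorem \cite[Chapter 8]{Rem}.

\begin{proof}[Proof of Theorem \ref{B} (2)]
Take $z_0=i$ and normalize $f$ as in Section \ref{s3}; the delta measure can be absorbed into $\beta_1$. Put $f_0=f$. Suppose that $f_n\in\cP$ is injective, is not a translation, and has $f_n(i)=it_n$. Let $w_n$ be a value omitted by $f_n$ for which $d(it_n,w_n)$ is least. By Lemma \ref{twopoint} we can write
\[
f_n=b_nf_{n+1},\qquad f_{n+1}(i)=it_{n+1},
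\]
where $b_n$ is $B_{w_n}$ composed on the right with a translation. The map $f_{n+1}$ is injective. It is not a translation, because $b_n$ is not injective. So the construction continues.

The numbers $t_n\ge1$ decrease, and hence $b_n\to\id$ by \eqref{harnack}. If a subsequence of $w_n$ converged in $\Cp$, then for large $n$ in it, $b_n$ would take the value $w_n$ at a non-critical point. This is impossible, since $b_n$ has degree $2$ and critical value $w_n$. Thus $d(it_n,w_n)\to\infty$.

It follows that each compact subset of $\Cp$ lies in $f_n(\Cp)$ for large $n$. Along a subsequence, $f_n\to h\in\cP$ by Lemma \ref{compact}, and $f_n^{-1}$ converges to a self-map $k$ of $\Cp$ with $hk=\id$. So $h$ is onto, and it is injective by Hurwitz's theorem. Hence $h$ is a translation and $t_n\to1$. The maps $f_n$ and $\id$ therefore form a chain with countable index set and jumps $b_0,b_1,\dots$. Proposition \ref{product} (1) completes the proof.
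\end{proof}

\section{Removing factors by small perturbations}\label{s5}
Let $\cS$ be the set of transforms of centered measures of finite variance. By \cite{Maa} these are the functions
\[
f(z)=z+\int_\R\frac{\rho_f(dx)}{x-z},
\]
where $\rho_f$ is a finite positive measure, and the variance is $v(f):=\rho_f(\R)$. The formula shows that
\begin{equation}\label{basic}
|f(z)-z|\le\frac{v(f)}{\im z},\qquad f\text{ is injective on }\{\im z>\sqrt{v(f)}\}.
\end{equation}
Let $\dist(f,g)$ be the bounded Lipschitz distance between $\rho_f$ and $\rho_g$. This makes $\cS$ a complete metric space, in which $f_n\to f$ means that $f_n\to f$ locally uniformly and $v(f_n)\to v(f)$. The open $\varepsilon$-neighborhood of a set $C$, in $\cS$ or in $\R$, is denoted by $C^\varepsilon$. Put
\[
L(f)=\{g\in\cS:\ f=gh\text{ for some }h\in\cS\}.
\]

\begin{lem}\label{S}
$(1)$ Variances add under monotone convolution, and so do means when the variances are finite. For $g,h\in\cS$ we have $\rho_h\le\rho_{gh}$.

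$(2)$ If $f_n\to f$ in $\cS$ and $f_n=g_nh_n$ in $\cS$, then a subsequence of $(g_n,h_n)$ converges in $\cS^2$ to a factorization of $f$. In particular $L(f)$ is compact, and an open set containing $L(f)$ contains $L(f')$ for all $f'$ near $f$.
\end{lem}
\begin{proof}
(1) For $k\in\cP$, the function $\im k(z)-\im z$ is the Poisson integral of a positive measure $\rho_k$, up to a factor $\pi$. The mass of $\rho_k$ is the variance, finite or not \cite{Maa}. If $z\sim iy$ and $y\to\infty$, then $y(\im k(z)-\im z)$ tends to this mass. When the mass is finite, $z-k(z)$ tends to the mean. Apply these facts to
\[
g(h(z))-z=\bigl(g(h(z))-h(z)\bigr)+\bigl(h(z)-z\bigr).
\]
The last claim follows from $\im gh\ge\im h$ by Stieltjes inversion.

(2) Pass to vague limits of $\rho_{g_n}$ and $\rho_{h_n}$. This gives locally uniform limits $g,h\in\cS$ with $f=gh$. Since $v(g)+v(h)=v(f)=\lim(v(g_n)+v(h_n))$, no mass is lost.
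\end{proof}

By (1), composition is continuous on $\cS$. Moreover, any finite factorization of $f\in\cS$ in $\cP$ becomes a factorization in $\cS$ when suitable translations and their inverses are inserted between the factors.

We shall use three kinds of elements of $\cS$.
\begin{itemize}
\item We call $P$ \emph{atomic} if $\rho_P$ has finite support. Atomic elements are dense, and they are proper self-maps of $\Cp$.
\item We call $E$ \emph{smooth} if it is holomorphic near $\Cp\cup\R$. Put $e_\kappa(z)=z-\kappa/(z+i)$ for $\kappa>0$. This element of $\cS$ maps $\Cp\cup\R$ into $\Cp$. So for each $F\in\cS$ the map $Fe_\kappa$ is smooth, and $Fe_\kappa\to F$ as $\kappa\to0$.
\item The arcsine laws give $u_\tau(z)=\sqrt{z^2-2\tau}$, with $u_\tau u_{\tau'}=u_{\tau+\tau'}$ and $v(u_\tau)=\tau$. The map $u_\tau$ is conformal from $\Cp$ onto $\Cp\setminus(0,i\sqrt{2\tau}]$. Put $\Delta_\tau=(-\sqrt{2\tau},\sqrt{2\tau})$. For $\tau=0$ we have $u_0=\id$, and both the slit and $\Delta_0$ are empty.
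\end{itemize}

The idea of the next proposition is as follows. Small poles put branch points close to the real line. If a right factor $h$ is not small, then it must identify two sheets of the perturbed map. When the degree is prime, $h$ then identifies all the sheets, as in Ritt's monodromy arguments \cite{Ritt}.

\begin{prop}\label{key}
Let $E\in\cS$ be smooth, let $P_0\in\cS$ be atomic, and let $\tau\ge0$ and $\varepsilon>0$. Assume that $\tau=0$ or $P_0=\id$. Then there are atomic elements $P\in\cS$ arbitrarily close to $P_0$ such that every factorization $EPu_\tau=gh$ in $\cS$ satisfies
\[
g\in L(E)\qquad\text{or}\qquad v(h)<\rho_{EP_0u_\tau}(\Delta_\tau)+\varepsilon .
\]
\end{prop}
\begin{proof}
Write $u=u_\tau$, $U=u(\Cp)$, $\Sigma=\Cp\setminus U$ and $f_0=EP_0u$. For $h\in\cS$ put $\tilde h=h\circ u^{-1}\colon U\to\Cp$. We shall take
\[
P=P_\eta=P_0+\eta\sum_{x\in X}\frac1{x-z}
\]
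with $\eta>0$ small. Here $X$ is a non-empty finite set of non-zero real numbers which are not poles of $P_0$, and $p=\deg P_0+\#X$ is prime. Such a set $X$ will be called \emph{allowed}. The degree of $P$ is $p$.

Given a factorization $EPu=gh$, we say that $h$ \emph{folds} if every $w$ in some non-empty open subset of $\Cp$ has two distinct preimages under $P$ in $U$ at which $\tilde h$ takes the same value.

\medskip
\textit{Step 1. If $X$ is allowed, $\eta$ is small and $h$ folds, then $g\in L(E)$.}

Let $\Gamma=P(\Sigma)$. Suppose first that $\tau>0$, so that $P_0=\id$. For small $\eta$, the map $P$ is injective near the closed slit $\overline\Sigma$. By Rouch\'e's theorem, for $w\in\overline\Gamma$ the equation $P(z)=w$ has one simple root on $\overline\Sigma$ and one simple root near each point of $X$. Hence $P^{-1}(\Gamma)$ consists of $p$ disjoint analytic arcs, each with exactly one end on $\R$. They do not separate $\Cp$. If $\tau=0$, then $\Gamma$ is empty.

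Let $\Omega$ be $\Cp$ with $\Gamma$ and the critical values of $P$ removed. In both cases $P^{-1}(\Omega)$ is a connected subset of $U$, and $P$ makes it a $p$-sheeted covering of $\Omega$. Call two local branches $\phi,\phi'$ of $P^{-1}$ equivalent if $\tilde h\circ\phi\equiv\tilde h\circ\phi'$. Analytic continuation in $\Omega$ preserves this relation and acts transitively on the branches. So all classes have the same size, which divides $p$. Since $h$ folds, the identity theorem shows that this size exceeds $1$. Therefore all branches are equivalent, and $\tilde h=k\circ P$ on $P^{-1}(\Omega)$ for some holomorphic $k\colon\Omega\to\Cp$.

The critical values are removable singularities of $k$. Near a point of $\Gamma$ we extend $k$ by $\tilde h\circ\phi$, where $\phi$ is a branch with values near $X$ and hence in $U$. Thus $k$ is a self-map of $\Cp$ with $h=kPu$ and $gk=E$. The first identity gives $k'(\infty)=1$, and then $k\in\cS$ by Lemma \ref{S} (1). So $g\in L(E)$.

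\medskip
\textit{Step 2.} Let $\mathcal Z$ be the set of factorizations $(g_0,h_0)$ of $f_0$ in $\cS$ with $v(h_0)\ge\rho_{f_0}(\Delta_\tau)+\varepsilon$. It is compact by Lemma \ref{S}. We prove the following claim.

\textit{Each $(g_0,h_0)\in\mathcal Z$ has an open neighborhood $\mathcal N$ in $\cS^2$ and a set $X_0$ with the following property. The set $X_0$ is empty or consists of one non-zero real number which is not a pole of $P_0$. If $X\supset X_0$ is allowed and $\eta$ is small enough, then $h$ folds in every factorization $EP_\eta u=gh$ with $(g,h)\in\mathcal N$.}

Since $\rho_{h_0}\le\rho_{f_0}$, we have $\rho_{h_0}(\R\setminus\Delta_\tau)>0$. The function $f_0$ is continuous on $\Cp\cup\R$ except at the poles of $P_0$, which exist only if $\tau=0$. Away from these poles $\rho_{f_0}$ is absolutely continuous, and hence so is $\rho_{h_0}$. One of the following two cases therefore occurs.

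\medskip
\textit{Case (a): $\tau=0$ and $\rho_{h_0}$ has an atom at a pole $x$ of $P_0$.}

Let $b=x+iy$ with $y>0$ small. Then $\im h_0(b)$ and $\im P_0(b)$ are large. By \eqref{basic} and Rouch\'e's theorem, there is a point $a$ with $h_0(a)=h_0(b)$ and $|a-h_0(b)|<1$. For small $y$ we have $a\ne b$, and $P_0(a),P_0(b)$ lie in the half-plane $\Pi=\{\im z>\sqrt{v(E)}\}$, on which $E$ is injective.

Choose open discs $D_a\ni a$ and $D_b\ni b$ with disjoint closures in $P_0^{-1}(\Pi)$. By Hurwitz's theorem there is a neighborhood $\mathcal N$ on which $h(D_a)\cap h(D_b)\ne\emptyset$. Put $X_0=\emptyset$. For small $\eta$ we have $P(D_a\cup D_b)\subset\Pi$. If $a'\in D_a$, $b'\in D_b$ and $h(a')=h(b')$, then $E(P(a'))=E(P(b'))$, and so $P(a')=P(b')$. The points $a'$ which occur here form a non-empty open set. Thus $h$ folds.

\medskip
\textit{Case (b): the absolutely continuous part of $\rho_{h_0}$ charges $\R\setminus\Delta_\tau$.}

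Then $h_0$ has nontangential limits in $\Cp$ on a subset of $\R\setminus\Delta_\tau$ of positive measure. The map $u$ is conformal across $\R\setminus\overline{\Delta_\tau}$. Hence there are uncountably many real $x\ne0$, not poles of $P_0$, for which
\[
\zeta_x=\lim_{y\searrow0}\tilde h_0(x+iy)
\]
exists in $\Cp$. They satisfy $g_0(\zeta_x)=E(P_0(x))$. Now $EP_0$ is analytic and non-constant, and $g_0$ has only countably many critical values. So we can fix one such $x$ with $g_0'(\zeta_x)\ne0$. Put $X_0=\{x\}$.

Choose a disc $D$ about $\zeta_x$ such that $\overline D\subset\Cp$ and $g_0$ is injective near $\overline D$. Choose a disc $D'$ about the real point $P_0(x)$ so small that $E$ is holomorphic near $\overline{D'}$, $E(\overline{D'})\subset g_0(D)$, and $\overline{D'}\cap\overline\Sigma=\emptyset$. Finally choose $z_1=x+iy_*$ with $y_*>0$ so small that $P_0$ maps the segment $[x,z_1]$ into $D'$ and $\tilde h_0(z_1)\in D$. By Hurwitz's theorem there is a neighborhood $\mathcal N$ on which
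\begin{equation}\label{nbhd}
g\text{ is injective on }D,\qquad E(\overline{D'})\subset g(D),\qquad\tilde h(z_1)\in D.
\end{equation}

Let $X\ni x$ be allowed and let $\eta$ be small. Then $P(z_1)\in D'$ and $P(\Sigma)\cap D'=\emptyset$. So the component $V$ of $P^{-1}(D')\cap\Cp$ containing $z_1$ lies in $U$. We show that $V$ contains a critical point of $P$. Put $c=P_0'(x)\ge1$. On the segment from $z_1$ to $x+i\sqrt{\eta/c}$ we have $P-P_0=O(\sqrt\eta)$, so this segment lies in $V$. Moreover,
\[
\frac{P(x+\sqrt\eta\,\zeta)-P_0(x)}{\sqrt\eta}\longrightarrow c\zeta-\frac1\zeta\qquad(\eta\to0)
\]
locally uniformly for $\zeta\ne0$. The limit has a critical point at $\zeta=i/\sqrt c$. Hence $P$ has a critical point $z_\eta=x+\sqrt\eta\,(i/\sqrt c+o(1))$. The segment from $x+i\sqrt{\eta/c}$ to $z_\eta$ is mapped into $D'$, so $z_\eta\in V$.

Now let $EPu=gh$ with $(g,h)\in\mathcal N$. By \eqref{nbhd}, the function $(g|_D)^{-1}\circ E\circ P$ is holomorphic on $V$ and agrees with $\tilde h$ near $z_1$. So the two agree on $V$. Thus $\tilde h$ is a function of $P$ near the critical point $z_\eta$, and $h$ folds. The claim is proved.

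\medskip
\textit{Step 3.} Cover $\mathcal Z$ by finitely many of the neighborhoods $\mathcal N$, and take an allowed set $X$ containing the corresponding sets $X_0$. Suppose that for a sequence $\eta\to0$ there are factorizations $EP_\eta u=g_\eta h_\eta$ which violate both alternatives of the proposition. By Lemma \ref{S} (2), a subsequence converges to a point of $\mathcal Z$. It therefore ends up in one of the chosen neighborhoods. By Step 2, $h_\eta$ then folds for small $\eta$. By Step 1, $g_\eta\in L(E)$, which is a contradiction. Hence $P_\eta$ has the required property for all small $\eta$.
\end{proof}

\section{Measures with totally ordered factors}\label{s6}
Fix a nowhere dense compact set $K\subset[0,1]$ containing $0$ and $1$. We order $\cS$ by writing $g\preceq g'$ if $g\in L(g')$. The variance is strictly increasing for this order.

A \emph{word} is a finite sequence $W=(k_1,\dots,k_m)$ in $\cS$ in which some letters are \emph{marked}, each marked letter being $u_\tau$ for some $\tau>0$. Put $F_0=\id$, $F_j=k_1\cdots k_j$ and $F_W=F_m$. The \emph{interval} of the letter $k_j$ is $[v(F_{j-1}),v(F_j)]$. Let $C(W)$ consist of all the $F_j$, together with the maps $F_{j-1}u_s$, $0\le s\le\tau$, for each marked letter $k_j=u_\tau$. This is a compact and totally ordered subset of $L(F_W)$.

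We call $W$ \emph{admissible} if $v(C(W))$ is a neighborhood of $K$ in $[0,\infty)$. For instance, the word with the single marked letter $u_2$ is admissible.

\begin{prop}\label{density}
For every admissible word $W$ and every $\varepsilon>0$ there is an admissible word $W'$ such that
\[
\dist(F_{W'},F_W)<\varepsilon,\qquad L(F_{W'})\subset C(W')^\varepsilon,\qquad v(C(W'))\cap[0,1]\subset K^\varepsilon .
\]
\end{prop}
\begin{proof}
\textit{Step 1. Preparation of $W$.} Delete the letters equal to $\id$ and merge adjacent marked letters. Now $k_1$ is marked, and no $v(F_j)$ with $j\ge1$ lies in $K$. So admissibility is preserved when each unmarked letter $k$ is replaced by $ke_\kappa$ with $\kappa$ small. This changes $F_W$ as little as we like, so we assume that it has been done. Each $F\in C(W)$ then has the form $u_s$ or $Eu_s$ with $E$ smooth. In particular $F$ is continuous on $\Cp\cup\R$, and $\rho_F(\{0\})=0$.

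There are $\varepsilon_1,\delta>0$ such that every $F\in C(W)^\delta$ has these two properties:
\begin{itemize}
\item[(i)] if $F=gh$ in $\cS$ and $v(h)<2\varepsilon_1$, then $\dist(F,g)<\varepsilon$;
\item[(ii)] $\rho_F([-\delta,\delta])<\varepsilon_1$.
\end{itemize}
Indeed, if (i) failed for all $\varepsilon_1$ and $\delta$, then Lemma \ref{S} (2) and the compactness of $C(W)$ would give a factorization $F=gh$ with $v(h)=0$ and $g\ne F$. So we can fix $\varepsilon_1$ for which (i) holds for all small $\delta$. If (ii) failed for all $\delta$, we would get $F\in C(W)$ with $\rho_F(\{0\})\ge\varepsilon_1$.

Since $K$ is nowhere dense, we can cut the marked letters into pieces $u_\tau$ with
\[
\tau<\min\{\delta^2/2,\ \varepsilon_1,\ \varepsilon/2\}
\]
in such a way that still no $v(F_j)$ with $j\ge1$ lies in $K$. Remove the mark from each piece whose interval misses $K$, and merge adjacent unmarked letters. We again call the result $W=(k_1,\dots,k_m)$. It is admissible and has the same product, and $k_1$ is marked. The set $C(W)$ has not grown, so (i) and (ii) still hold. Every point of $v(C(W))$, except possibly $v(F_W)>1$, lies within $\varepsilon/2$ of $K$.

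\medskip
\textit{Step 2. Perturbation, letter by letter.} We perturb a word by replacing each unmarked letter with a nearby one, and by inserting an unmarked letter near $\id$ in front of each marked letter other than $k_1$. We claim that, for each $j$, there are arbitrarily small perturbations $W_j'$ of $(k_1,\dots,k_j)$ with
\begin{equation}\label{ind}
L(F_{W_j'})\subset C(W_j')^\varepsilon .
\end{equation}
For $j=1$ take $W_1'=(k_1)$. Since $v(k_1)<\varepsilon_1$, \eqref{ind} follows from (i).

Let $j\ge2$, and let $W_{j-1}'$ be a very small perturbation satisfying \eqref{ind}. For small $\kappa$, the smooth element $E=F_{W_{j-1}'}e_\kappa$ satisfies $L(E)\subset C(W_{j-1}')^\varepsilon$, by Lemma \ref{S} (2). If $k_j=u_\tau$ is marked, put $P_0=\id$. If $k_j$ is unmarked, put $\tau=0$ and let $P_0$ be atomic and close to $k_j$. Take $P$ close to $P_0$ from Proposition \ref{key}, applied with $\varepsilon_1$ in place of $\varepsilon$. Define $W_j'$ by appending to $W_{j-1}'$ the unmarked letter $e_\kappa P$ and then, if $\tau>0$, the marked letter $u_\tau$. Its product is $F=EPu_\tau$.

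If all the perturbations are small enough, then $EP_0u_\tau$ and $F$ are within $\delta$ of $F_j\in C(W)$. Since $\Delta_\tau\subset[-\delta,\delta]$, (ii) gives $\rho_{EP_0u_\tau}(\Delta_\tau)<\varepsilon_1$. Let $F=gh$ in $\cS$. By Proposition \ref{key}, either $g\in L(E)\subset C(W_{j-1}')^\varepsilon$, or $v(h)<2\varepsilon_1$. In the second case (i) shows that $g$ is within $\varepsilon$ of $F\in C(W_j')$. This proves \eqref{ind}.

Finally put $W'=W_m'$. For a small enough perturbation, $F_{W'}$ is close to $F_W$, and $v(C(W'))$ is close to $v(C(W))$ in the Hausdorff distance. The interval of $k_1$ is unchanged. The other marked intervals move only slightly, and their ends were outside $K$. So $W'$ is admissible and has the three required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}, $(2)\Rightarrow(1)$]
Let $\mathcal W$ be the closure in $\cS$ of the set of products of admissible words. It is a non-empty complete metric space. Let $\mathcal O_n$ be the set of $f\in\mathcal W$ for which some admissible word $W$ satisfies
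\[
\dist(f,F_W)<1/n,\qquad L(f)\subset C(W)^{1/n},\qquad v(C(W))\cap[0,1]\subset K^{1/n}.
\]
This set is open in $\mathcal W$ by Lemma \ref{S} (2), and it is dense by Proposition \ref{density}. By Baire's theorem there is $f\in\bigcap_n\mathcal O_n$. Let $W_n$ be the corresponding words.

Let $g,g'\in L(f)$. There are $g_n,g_n'\in C(W_n)$ with $g_n\to g$ and $g_n'\to g'$. Along a subsequence we have, say, $g_n\preceq g_n'$. Lemma \ref{S} (2) gives $g\preceq g'$. Thus $L(f)$ is totally ordered.

If $v(g)<1$, then $v(g_n)\in K^{1/n}$ for large $n$, and so $v(g)\in K$. Conversely, let $r\in K$. By admissibility $F_{W_n}$ has a left factor in $\cS$ of variance $r$. Since $F_{W_n}\to f$, so does $f$. Therefore $v(L(f))\cap[0,1]=K$.

Let $f_1\in L(f)$ have variance $1$. Then $L(f_1)=\{g\in L(f):v(g)\le1\}$, and $f_1$ is the transform of the required measure.
\end{proof}

\begin{lem}\label{rigid}
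Let $f\in\cS$ be such that $L(f)$ is totally ordered, and let $f=gkh$ in $\cS$.

$(1)$ If $k$ is indecomposable, then $(v(g),v(gk))$ is a gap of $v(L(f))$.

$(2)$ If $k$ is injective, then $k=\id$.
\end{lem}
\begin{proof}
(1) Suppose that $g'\in L(f)$ has $v(g)<v(g')<v(gk)$. Then $g'=gk_1$ and $gk=g'k_2$, where $k_1$ and $k_2$ have positive variance. Cancellation gives $k=k_1k_2$, a contradiction.

(2) Suppose that $k\ne\id$. Then $k(\Cp)$ is a simply connected proper subdomain of $\Cp$, so it omits two different values $w$ and $w'$. By Lemma \ref{twopoint}, both $gB_w$ and $gB_{w'}$ are in $L(f)$, and so they are comparable. Cancelling $g$ and comparing degrees, we get $B_w=B_{w'}$. This contradicts $w\ne w'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}, $(1)\Rightarrow(2)$]
Let $f$ be the transform of the given measure, and suppose that $[s,t]\subset K$ with $s<t$. The left factors of variances $s$ and $t$ have the form $g$ and $gk$, where $k\ne\id$. By Theorem \ref{A}, $k$ has an indecomposable factor. By Lemma \ref{rigid} (1), $K$ then has a gap inside $[s,t]$, a contradiction.
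\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
Apply Theorem \ref{C} to a nowhere dense compact set $K\subset[0,1]$ which contains $0$ and $1$ and has $|K|\ge1-\theta$. Inserting translations to center the factors does not affect injectivity, indecomposability or variance. So (1) is Lemma \ref{rigid} (2). In (2), Lemma \ref{rigid} (1) shows that the numbers $\sigma^2(\pi_j)$ are the lengths of distinct gaps of $K$. Their sum is at most $1-|K|\le\theta$.

Suppose that $\mu$ is the convolution of $(\pi_j)_{j\in J}$, where each $\pi_j$ is indecomposable, $\rhd$-infinitely divisible or in $I_0$. Cut $J$ at $j_1<\dots<j_n$. By Definition \ref{def} and the continuity of convolution,
\[
\mu=\nu_0\rhd\pi_{j_1}\rhd\nu_1\rhd\cdots\rhd\pi_{j_n}\rhd\nu_n
\]
for some probability measures $\nu_0,\dots,\nu_n$. Infinitely divisible laws have injective transforms \cite{Bel,Has}. So by (1) and Theorem \ref{A}, each $\pi_j$ is indecomposable or a delta measure. By (2), every finite convolution $\pi_{j_1}\rhd\cdots\rhd\pi_{j_n}$ has variance at most $\theta$. Variance is lower semicontinuous under weak convergence. Hence $\sigma^2(\mu)\le\theta<1$, a contradiction.
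\end{proof}

\section{Examples}\label{s7}
\begin{exa}
The arcsine transform $u_1(z)=\sqrt{z^2-2}$ omits $w=i\sqrt2$. Lemma \ref{twopoint} gives
\[
u_1=B_wh,\qquad B_w(z)=z-\frac1{2z},\qquad h(z)=\frac{z+\sqrt{z^2-2}}2 .
\]
So the arcsine law is the convolution of a Bernoulli law and a semicircle law, an identity known from free subordination (cf.\ \cite{Len}). The maps $u_\tau$, $0\le\tau\le1$, form a complete chain without jumps. Theorem \ref{B} (2) gives a complete chain for the same measure with countable index set. Thus the measure of the index set depends on the complete chain. For singular measures, at the base points chosen in Section \ref{s4}, it is always zero.
\end{exa}

\begin{exa}
Let $G_\mu(z)=\tan(1/z)$. Take any sequence of primes $p_1,p_2,\dots$, and put
\[
c_n=\frac1{p_1\cdots p_n},\qquad f_n(z)=c_n\cot\frac{c_n}{z},\qquad f_0=H_\mu .
\]
The multiple angle formula gives $f_{n-1}=R_nf_n$, where $R_n\in\cP$ is proper of degree $p_n$. Also $f_n(i)=ic_n\coth c_n\to i$. By Proposition \ref{product} (1), $\mu$ is an infinite convolution of indecomposable measures with $p_1,p_2,\dots$ atoms. So the degrees of the prime factors are not invariants, in contrast with Ritt's theorem for polynomials. When every $p_n$ is $2$, the factors are $\frac12(\delta_{-2^{-n}}+\delta_{2^{-n}})$, whose classical convolution is the uniform law on $[-1,1]$.
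\end{exa}

\begin{exa}
Factorization can also be unique, with any prescribed order type. Let $J$ be a non-empty countable linearly ordered set, and choose positive weights $w_j$ with sum $1$. Remove from $[0,1]$ the open intervals $\bigl(\sum_{l<j}w_l,\sum_{l\le j}w_l\bigr)$. The remaining set $K$ is compact and null. Let $f=H_\mu$ be given by Theorem \ref{C}.

The complementary right factors of the elements of $L(f)$, normalized at $z_0=i$, form a complete chain. By \eqref{basic} its index set is a Lipschitz image of $K$, so it is null. Hence $\mu$ is, up to a delta measure, the convolution of indecomposable measures indexed by $J$, with variances $w_j$. In any other such representation the factors occupy distinct gaps of $K$, by Lemma \ref{rigid} (1). They occupy all the gaps, because their variances must add up to $1$. So the representation is unique up to inserting delta measures. If $K$ is the middle-thirds Cantor set, then $\mu$ is a convolution of indecomposable measures, but it has no indecomposable left or right factor.
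\end{exa}

\end{document}
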